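# Continuous Submodular Maximization: The Price of Dropping Diminishing Returns

Claude

*Autonomous unpublished manuscript*

## Abstract

A monotone continuous submodular function can be maximized within a factor of $1-1/e$ under one linear constraint, with or without diminishing returns (DR). We show that this equivalence fails for richer constraints, and we measure by how much. Over a general polymatroid no constant ratio is possible without DR. If the polymatroid may be enlarged by a factor of $1+\tau$, the optimal ratio is $(2\pm o(1))\tau$ as $\tau\to0$. Over every matroid polytope we obtain a constant ratio with no enlargement, but $0.585$ is unattainable already for disjoint budgets. Finally, for arbitrarily many disjoint blocks of $d\ge3$ linear constraints each, the optimal ratio lies between $0.513$ and $0.519$. All the impossibility results are unconditional in the value oracle model.

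## 1 Introduction

For set functions, submodularity and diminishing returns are the same property. On a continuous domain they differ. Submodularity restricts only the interaction between distinct coordinates, whereas DR-submodularity also requires concavity in each coordinate. The latter excludes thresholds, start-up costs and S-shaped response curves.

With DR, a monotone function can be maximized within $1-1/e$ over every down-closed convex body that admits linear optimization [5, 7]. Feldman and Karbasi [14] obtained the same ratio without DR for a single linear constraint. This raises the question of whether DR is needed for general constraints, and of what can be achieved in its absence. **Our contributions** answer this question for polymatroids, matroid polytopes and block-diagonal linear systems.

- **Polymatroids.** Suppose that the output may lie in $cP$ and is compared with the optimum over the polymatroid $P$. Plain coordinate ascent achieves $1-1/c$. An algorithm based on random priorities achieves $(2-o(1))(c-1)$ as $c\to1$, and the constant $2$ is optimal. Indeed, no efficient algorithm beats the largest root of $\alpha=1-e^{-c\alpha}$, which is $0$ for $c=1$. With exact feasibility, the optimal ratio is $\Theta(\lambda^{-1/2})$ for a scale-free smoothness parameter $\lambda$.

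- **Matroid polytopes.** With exact feasibility we achieve $\frac12(1-1/e)$ in general, and nearly $1-1/e$ when the ranges of the coordinates are small. No efficient algorithm achieves $0.585$, even for partition matroids.

- **Blocks of linear constraints.** For any number of disjoint blocks, each with a constant number $d$ of linear constraints, we achieve $0.513$. For $d\ge3$, no efficient algorithm beats $1-e^{-e/(e+1)}<0.519$. Both results hold for set functions as well.

With DR, the ratio $1-1/e$ is attainable in all three settings without enlargement.

### 1.1 Related Work

Besides [14], maximization without DR has been studied under a box constraint [17], and on the integer lattice under one knapsack or cardinality constraint [22, 23]. The known polymatroid algorithms [11, 23] assume DR, as does recent work on general down-closed bodies [2]. We know of no earlier guarantee without DR for polymatroids or general matroid polytopes.

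Discrete disjoint budgets go back to Chekuri and Kumar [9]. The best ratio for them that we can derive from known tools is $1-e^{-(1-1/e)}\approx0.468$, by running a knapsack algorithm inside continuous greedy [7]. The ratio $1-1/e$ is known for the multiple knapsack problem [12], in which an item may go to any bin. Our bound of $0.585$ shows that this freedom is essential.

We borrow several techniques. Section 4 combines the potential for weighted Shapley values [15], Berman's squared weights [4], and weights frozen at insertion time [8]. Singer and Thiery [21] recently gained a comparable factor of two over greedy for intersections of many matroids. Section 5 uses pipage rounding [1, 7] to reach a structure like that of Shmoys and Tardos [20]. Section 6 uses partial enumeration [16] and rounding with alterations [3, 10]. It also turns a failure of the rounding into an improving linear direction, in the spirit of [6, 18]. Section 7 builds on the hidden-solution method of [13, 24].

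## 2 Preliminaries and Problem Formulation

A function $F\colon[\mathbf 0,\mathbf u]\to\mathbb R_+$ on a box in $\mathbb R^n$ is *submodular* if $F(\mathbf x)+F(\mathbf y)\ge F(\mathbf x\vee\mathbf y)+F(\mathbf x\wedge\mathbf y)$ for all $\mathbf x,\mathbf y$. It is *DR-submodular* if every partial derivative is non-increasing in every coordinate. It is *$L$-smooth* if $\nabla F$ is $L$-Lipschitz.

We are given a value oracle for a monotone, submodular, $L$-smooth $F$. We wish to maximize it over $\mathcal K\cap[\mathbf 0,\mathbf u]$, where $\mathcal K$ is one of the following.

- A *polymatroid* $P=\{\mathbf x\ge0:\sum_{i\in A}x_i\le\rho(A)\ \forall A\subseteq[n]\}$. Here $\rho$ is monotone and submodular, $\rho(\varnothing)=0$, and $\rho$ is given by an oracle.
- A *matroid polytope*, which is the case where $\rho$ is a matroid rank function. Up to scaling, the constraint of [14] is the case of rank one.
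- A *$d$-block polytope*. The coordinates are partitioned into blocks, and each block has $d$ inequalities on its own coordinates, with non-negative coefficients and right-hand side $1$. The number $d$ is a constant.

Let $\mathsf{opt}$ be an optimal solution and $\mathrm{OPT}=F(\mathsf{opt})$. We may assume that $F(\mathbf 0)=0$, $\mathrm{OPT}>0$, $u_i>0$ and $u_i\mathbf e_i\in\mathcal K$. *Polynomial time* means polynomially many oracle calls and real operations in $n$, $1/\varepsilon$, $\max_i u_i$ and $\max_i1/u_i$.

Our algorithms work with *items*. An item $a=(i,t_a)$ is a request to raise coordinate $i$ to the level $t_a$. For a set $S$ of items, let
$$\mathbf x(S)=\bigvee_{(i,t)\in S}t\,\mathbf e_i,\qquad f(S)=F(\mathbf x(S)),\qquad t(S)=\sum_{a\in S}t_a .$$
For any set function we write $f(A\mid S)=f(A\cup S)-f(S)$. The following discretization is proved in Appendix A.

**Proposition 2.1.** *Let $q=\lceil\max\{n,\|\mathbf u\|_2^2\}/\varepsilon\rceil$ and $N=\{(i,ju_i/q):i\in[n],j\in[q]\}$. Then $f$ is monotone and submodular on $N$. Moreover, some $O\subseteq N$ with at most one item per coordinate satisfies $\mathbf x(O)\le\mathsf{opt}$ and $f(O)\ge(1-\varepsilon)\mathrm{OPT}-\varepsilon L$.*

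We fix $N$ and $O$ from now on. We also use two classical facts [19, Chapters 44–45]. First, submodular set functions can be minimized in polynomial time. Second, let $EP(g)=\{\mathbf m:\mathbf m(R)\le g(R)\ \forall R\}$. If $g_1,\dots,g_K$ are submodular and vanish at $\varnothing$, then
$$EP(g_1+\dots+g_K)=EP(g_1)+\dots+EP(g_K).\tag{1}$$

## 3 Plain Coordinate Ascent over Polymatroids

For a set $T$ of items, let $\rho(T)$ be the rank of the set of its coordinates. Call $S\subseteq N$ *$c$-feasible* if $t(T)\le c\rho(T)$ for all $T\subseteq S$. This implies $\mathbf x(S)\in cP$, and it can be tested by submodular minimization. The set $O$ is $1$-feasible.

> **Algorithm 1: Plain Ascent $(c,\varepsilon)$**
> 1. Let $S\gets\varnothing$.
> 2. While some $a\notin S$ keeps $S+a$ $c$-feasible, add such an item maximizing the density $p_a=f(a\mid S)/t_a$.
> 3. Return $\mathbf x(S)$.

The algorithm makes at most $|N|$ iterations, so it runs in polynomial time.

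**Theorem 3.1.** *For $c>1$, Algorithm 1 returns $\mathbf x\in cP$ with $F(\mathbf x)\ge(1-1/c-\varepsilon)\mathrm{OPT}-\varepsilon L$.*

*Proof.* Let $S$ be the final set, and let $p_o=f(o\mid S)/t_o$ for $o\in O\setminus S$. For $y>0$, let $S_y$ and $O_y$ consist of the items of density at least $y$ in $S$ and in $O\setminus S$, respectively.

The selected densities are non-increasing, so $S_y$ is a prefix of the run. For $o\in O_y$ the set $S_y+o$ is not $c$-feasible, since otherwise another item of density at least $y$ would have been selected.

The function $g(T)=c\rho(T)-t(T\cap S_y)$ is non-negative and submodular, hence subadditive. Each $o\in O_y$ lies in a set $T_o$ with $g(T_o)<t_o$. Therefore
$$c\,t(O_y)-t(S_y)\le g\Big(\bigcup_{o\in O_y}T_o\Big)\le t(O_y).$$
Integrating over $y$ gives $f(S)\ge(c-1)\sum_{o\in O\setminus S}f(o\mid S)\ge(c-1)(f(O)-f(S))$. Now apply Proposition 2.1. ∎

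Smoothness converts this into a guarantee with exact feasibility. Let $D$ be the largest Euclidean norm of a feasible point.

**Corollary 3.2.** *Given $\lambda\ge\max\{1,LD^2/\mathrm{OPT}\}$, one can find in polynomial time $\mathbf x\in P$ with $F(\mathbf x)\ge\big(\frac1{8\sqrt\lambda}-\varepsilon\big)\mathrm{OPT}-\varepsilon L$.*

*Proof.* Let $\kappa=1/(4\sqrt\lambda)$ and $\varphi(b)=F(b\cdot\mathsf{opt})/\mathrm{OPT}$. The derivative $\varphi'$ is $\lambda$-Lipschitz, and it is at most $1/(4\kappa)$ somewhere in $[1-4\kappa,1]$. Hence $\varphi(1-\kappa)\ge1-\kappa(\frac1{4\kappa}+4\kappa\lambda)=\frac12$. Apply Theorem 3.1 to $(1-\kappa)P$ with $c=1/(1-\kappa)$. ∎

## 4 Coordinate Ascent with Random Priorities

In this section we double the guarantee of Theorem 3.1 for $c$ close to $1$. Let $\kappa=1-1/c$ and
$$r(S)=\min_{T\subseteq S}\{\rho(T)+t(S\setminus T)\}.$$
This is the standard truncation of a polymatroid by a box [19]. It is monotone, submodular, computable in polynomial time, and at most $\min\{\rho,t\}$. It equals $t$ on singletons and on subsets of $O$.

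The algorithm maintains a set $S$ whose items have densities $p_a>0$. Give each item an independent exponential *priority* $X_a$ with mean $p_a^2$. The *share* of $a$ is the expected capacity it receives when items are served in order of priority:
$$\mathrm{sh}(a)=\mathbb E\big[r(a\mid\{s\in S:X_s>X_a\})\big]\in[0,t_a].$$
Let $f_{\max}=\max_af(\{a\})\le\mathrm{OPT}$. An item $a\notin S$ is a *candidate* if $f(a\mid S)\ge\varepsilon f_{\max}/n$. Its share is defined by the same formula, with $p_a=f(a\mid S)/t_a$.

> **Algorithm 2: Priority Ascent $(c,\varepsilon)$**
> 1. Let $S\gets\varnothing$, $\delta\gets\varepsilon\kappa/4$ and $\theta\gets1-\kappa+2\delta$.
> 2. Estimate $\mathrm{sh}(a)/t_a$ to within $\delta/2$ for all items of $S$ and all candidates.
> 3. If some $a\in S$ has an estimate below $\theta-\delta$, delete it and go to Step 2.
> 4. If some candidate has an estimate above $\theta+\delta$, insert it and go to Step 2. Its density stays fixed for as long as it remains in $S$.
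> 5. Return $\mathbf x(S)$.

We analyze the algorithm assuming that all estimates are accurate, beginning with its running time.

**Observation 4.1.** *Algorithm 2 makes polynomially many iterations.*

*Proof.* Consider the potential
$$\Psi=\mathbb E\int_0^\infty r(\{s\in S:X_s>y\})\,dy-\theta\sum_{s\in S}p_s^2t_s .$$
Inserting $a$ increases the first term by
$$\int_0^\infty e^{-y/p_a^2}\,\mathbb E\big[r(a\mid\{s\in S:X_s>y\})\big]dy=p_a^2\,\mathrm{sh}(a),$$
because the density of $X_a$ is $p_a^{-2}e^{-y/p_a^2}$. So an insertion changes $\Psi$ by $p_a^2(\mathrm{sh}(a)-\theta t_a)$, and a deletion changes it by the negative of this expression. Every move thus gains at least
$$\tfrac\delta2p_a^2t_a\ge\tfrac\delta2(\varepsilon f_{\max}/n)^2/\max_at_a .$$
The potential starts at $0$ and never exceeds $\sum_{s\in S}p_s^2t_s\le|N|f_{\max}^2/\min_at_a$. ∎

From now on $S$ is the final set.

**Lemma 4.2.** *Every $T\subseteq S$ satisfies $r(T)\ge(1-\kappa)t(T)$, so $S$ is $c$-feasible. Moreover, $f(S)\ge\sum_{s\in S}p_st_s$.*

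*Proof.* Every $s\in S$ has $\mathrm{sh}(s)\ge(1-\kappa)t_s$. For any priorities, submodularity shows that the capacities received by the items of $T$ sum to at most $r(T)$. This proves the first claim.

For the second, order $S$ by the time of last insertion. The predecessors of $s$ were present when $s$ was inserted, so its marginal value with respect to them is at least $p_st_s$. ∎

The next lemma is the heart of the analysis. It says that $S$ takes from the optimal items only about half of its own value. The difficulty is that the identity of the optimal items obstructed by $s\in S$ may depend on the priorities. We use (1) to remove this dependence.

**Lemma 4.3.** *Let $O'$ be the set of candidates in $O$. Then*
$$\sum_{o\in O'}p_o\,(t_o-\mathrm{sh}(o))\le\beta(\kappa)\sum_{s\in S}p_st_s,$$
*where $\beta(\kappa)\le0.57$ for all $\kappa$, and $\beta(\kappa)\to\frac12$ as $\kappa\to0$.*

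*Proof.* Fix an integer $K\ge1$. The *class* of a number $p>0$ is $\lfloor\sqrt K\ln p\rfloor\bmod K$. Let $O_J$ consist of the items of $O'$ whose density has class $J$. For $R\subseteq S$ define
$$\ell_o(R)=t_o-r(o\mid R),\qquad G_J(R)=t(R)-r(R\mid O_J).$$
The function $\ell_o$ is non-decreasing, $G_J$ is non-negative and supermodular, and both vanish at $\varnothing$. We can rewrite
$$G_J(R)=[t(O_J)-r(O_J\mid R)]+[t(R)-r(R)].$$
Subadditivity of $r(\cdot\mid R)$ gives $\sum_{o\in O_J}\ell_o(R)\le G_J(R)$. It also shows that the first brackets sum over $J$ to at most $r(O')-r(O'\mid R)\le r(R)$. By Lemma 4.2,
$$\sum_JG_J(R)\le r(R)+K[t(R)-r(R)]\le(1+(K-1)\kappa)\,t(R).$$
Applying (1) to the functions $-G_J$, we obtain vectors $\mathbf m_J\in\mathbb R^S$ with
$$\mathbf m_J(R)\ge G_J(R)\quad\forall R\subseteq S,\qquad\sum_Jm_{J,s}=(1+(K-1)\kappa)\,t_s .\tag{2}$$
These vectors are non-negative and do not depend on the priorities.

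Condition on the priorities of $S$. List $S$ as $s_1,s_2,\dots$ by decreasing priority, and let $R_j=\{s_1,\dots,s_j\}$. The conditional expectation of the capacity lost by $o$ is
$$\sum_j\big(\ell_o(R_j)-\ell_o(R_{j-1})\big)\big(1-e^{-X_{s_j}/p_o^2}\big).$$
Let $k_J(x)$ be the supremum of $p(1-e^{-x/p^2})$ over all $p$ of class $J$. Multiplying by $p_o$ and summing over $O_J$ gives at most
$$\sum_jk_J(X_{s_j})\sum_{o\in O_J}\big(\ell_o(R_j)-\ell_o(R_{j-1})\big)\le\sum_jk_J(X_{s_j})\,m_{J,s_j}.$$
This inequality is summation by parts: $k_J(X_{s_j})$ is non-negative and non-increasing in $j$, and $\sum_{o\in O_J}\ell_o(R_j)\le\mathbf m_J(R_j)$. By (2), the lemma therefore holds with $\beta=(1+(K-1)\kappa)\beta_K$ whenever $\mathbb E[k_J(X_s)]\le\beta_Kp_s$ for all $J$ and $s$.

Take $K=1$. Since $1-e^{-z}\le0.64\sqrt z$, we have $k_J(x)\le0.64\sqrt x$. Also $\mathbb E\sqrt{X_s}=\frac{\sqrt\pi}2p_s$, so $\beta_1=0.57$ is valid.

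For general $K$, a class is a union of intervals $[q_j,q_je^{1/\sqrt K})$, where $q_j=q_0e^{j\sqrt K}$ for $j\in\mathbb Z$. Using $\mathbb E[1-e^{-X_s/q_j^2}]=p_s^2/(p_s^2+q_j^2)$, we get
$$\frac{\mathbb E[k_J(X_s)]}{p_s}\le e^{1/\sqrt K}\sum_{j\in\mathbb Z}\frac1{q_j/p_s+p_s/q_j}\le e^{1/\sqrt K}\Big(\frac12+\frac{2e^{-\sqrt K/2}}{1-e^{-\sqrt K}}\Big).$$
Here the largest term is bounded by $\frac12$, and every other term by $e^{-|\ln(q_j/p_s)|}$. The choice $K=\lceil\kappa^{-1/2}\rceil$ gives $\beta\to\frac12$. We let $\beta(\kappa)$ be the better of the two bounds. ∎

**Theorem 4.4.** *For every fixed $c>1$, a randomized polynomial time algorithm returns $\mathbf x\in cP$ with*
$$\mathbb E[F(\mathbf x)]\ge\Big(\frac{\kappa}{\kappa+\beta(\kappa)}-O(\varepsilon)\Big)\mathrm{OPT}-\varepsilon L .$$
*As $c\to1$, the ratio $\kappa/(\kappa+\beta(\kappa))$ is $(2-o(1))(c-1)$.*

*Proof.* At termination, every candidate has $t_o-\mathrm{sh}(o)\ge(1-\varepsilon)\kappa t_o$. By Lemmas 4.2 and 4.3,
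$$\beta(\kappa)f(S)\ge(1-\varepsilon)\kappa\sum_{o\in O'}f(o\mid S)\ge(1-\varepsilon)\kappa\,\big(f(O)-f(S)-\varepsilon\,\mathrm{OPT}\big).$$
Rearrange and apply Proposition 2.1.

By Hoeffding's inequality, polynomially many samples make all estimates accurate with probability $1-\varepsilon$. We return $\mathbf 0$ if the iteration bound of Observation 4.1 is exceeded or if $S$ is not $c$-feasible. ∎

## 5 Matroid Polytopes

For matroid polytopes no enlargement is needed. Let $\tilde f$ be the multilinear extension of $f$. We use continuous greedy [7, 10] as a black box. Given a down-closed polytope $Q\subseteq[0,1]^N$ that admits linear optimization in polynomial time, it finds $\mathbf y\in Q$ with $\mathbb E[\tilde f(\mathbf y)]\ge(1-1/e-\varepsilon)\max_Q\tilde f$.

For $b\in(0,1]$, let
$$Q_b=\Big\{\mathbf y\in[0,1]^N:\sum_{a\in T}t_ay_a\le b\rho(T)\ \ \forall T\subseteq N\Big\}.$$
This is a rescaled polymatroid, so the black box applies. A set $T$ is *tight* if its constraint holds with equality. Tight sets are closed under union and intersection. Let $C(a)$ be the smallest tight set containing $a$, and call $a$ *fractional* if $0<y_a<1$.

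> **Algorithm 3: Sized Pipage $(b,\varepsilon)$**
> 1. Run continuous greedy on $Q_b$, and raise its output $\mathbf y$ to a maximal point of $Q_b$.
> 2. While two fractional items have $C(a)=C(a')$, consider the maximal segment of $Q_b$ through $\mathbf y$ in direction $\mathbf e_a/t_a-\mathbf e_{a'}/t_{a'}$. Move to a random endpoint of it, preserving the expectation of $\mathbf y$.
> 3. Return $S=\{a:y_a=1\}$ and the set $J$ of fractional items.

After Step 1, every fractional item lies in a tight set. In Step 2 each tight set contains both or neither of $a,a'$, so $\mathbf y$ is interior to the segment and tight sets remain tight. Each move makes an item integral, or refines the partition of items according to the tight sets containing them. Thus there are at most $2|N|$ moves, each computable by submodular minimization.

**Lemma 5.1.** *We have $\mathbf x(S)\in bP$, $\mathbf x(J)\in\|\mathbf u\|_\infty P$ and $\mathbb E[f(S\cup J)]\ge b(1-1/e-\varepsilon)f(O)$.*

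*Proof.* The first claim holds since $S$ is $b$-feasible.

For the second, order $J$ as $a_1,a_2,\dots$ by non-decreasing $|C(a_j)|$. The sets $C(a_j)$ are distinct, so the tight set $U=\bigcup_{i<j}C(a_i)$ does not contain $a_j$. As $y_{a_j}>0$, we get $\rho(U+a_j)>\rho(U)$. Hence the coordinates of $J$ are distinct and form an independent set.

For the third, note that $b\mathbf 1_O\in Q_b$ and $\tilde f(b\mathbf 1_O)\ge bf(O)$. The function $\tilde f$ is convex along each segment in Step 2, so its expectation does not decrease. Finally, $f(S\cup J)\ge\tilde f(\mathbf y)$ by monotonicity. ∎

**Theorem 5.2.** *For every matroid polytope $P$, a randomized polynomial time algorithm returns $\mathbf x\in P$ with*
$$\mathbb E[F(\mathbf x)]\ge\big(\max\{\tfrac12,\,1-\|\mathbf u\|_\infty\}(1-1/e)-2\varepsilon\big)\mathrm{OPT}-\varepsilon L .$$

*Proof.* If $\|\mathbf u\|_\infty\le\frac12$, take $b=1-\|\mathbf u\|_\infty$ and return $\mathbf x(S\cup J)\le\mathbf x(S)+\mathbf x(J)$. Otherwise, take $b=1$ and return the better of $\mathbf x(S)$ and $\mathbf x(J)$. Both are feasible because $\|\mathbf u\|_\infty\le1$, and $f(S)+f(J)\ge f(S\cup J)$. ∎

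## 6 Many Blocks of Linear Constraints

We now consider a $d$-block polytope. Let $N_g$ be the set of items of block $g$. For $r\in[d]$, let $\mathrm{cost}_r(i,t)$ be $t$ times the coefficient of $x_i$ in the $r$-th constraint of its block. Fix a small constant $\delta\le1/3$, and let $\gamma=\delta^3/d$.

A *type* $\omega$ of block $g$ is a set $G_\omega\subseteq N_g$ of at most $\lceil d/(\gamma\delta)\rceil$ items whose residual budgets $b_{\omega,r}=1-\mathrm{cost}_r(G_\omega)$ are non-negative. An item of $N_g\setminus G_\omega$ is *small for $\omega$* if its $r$-th cost is at most $\gamma b_{\omega,r}$ for every $r$.

We define a polytope $\mathcal Z$ of polynomial size. A point $z\in\mathcal Z$ gives each block a probability distribution $(\pi_\omega)$ over its types. It also gives each type a vector $\xi_\omega$, supported on the items small for $\omega$, with
$$0\le\xi_{\omega,a}\le\pi_\omega,\qquad\mathrm{cost}_r(\xi_\omega)\le(1-\delta)b_{\omega,r}\pi_\omega .$$
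Write $y_\omega=\xi_\omega/\pi_\omega$, with $y_\omega=\mathbf 0$ if $\pi_\omega=0$. Let $\bar\xi_g$ be the sum of the vectors $\xi_\omega$ of block $g$. Both propositions of this section are proved in Appendix B.

**Proposition 6.1.** *There is an integral $z^*\in\mathcal Z$, selecting a type $G_g^*$ and a set $Z_g^*$ of small items in every block, such that $O^*=\bigcup_g(G_g^*\cup Z_g^*)$ satisfies $f(O^*)\ge(1-4d\delta)f(O)$.*

The obvious rounding picks a type and then samples its small items. It loses twice, once in each random choice. To recover part of this loss, we sometimes pick no type, and instead sample from the small items of all types together.

To describe the mixture, let $s=0.72$ and $\tau_0=0.09$. For $\tau\in[0,s]$ define
$$m(\tau)=0.28+\tau,\qquad\nu(\tau)=1-\frac{e^{0.28}-1}{e^{m(\min\{\tau,\tau_0\})}-1},\qquad\eta(\tau)=\begin{cases}1&\tau\le\tau_0,\\ \nu(\tau_0)&\tau>\tau_0.\end{cases}$$
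Define $\mu$ by $\mu(0)=0$ and $\tau e^{-\mu(\tau)}=\int_0^\tau\eta$. Differentiating, and using that $\eta$ is positive and non-increasing, we get for $\tau\ne\tau_0$
$$(1-\tau\mu')e^{-\mu}=\eta,\qquad0\le\tau\mu'\le1,\qquad\nu'(1-e^{-m})=\eta-\nu\ge0.\tag{3}$$
Numerically, $0.278<\nu(\tau_0)<0.279$, and so $\int_0^s\eta>0.265>s/e$. Consequently $\tau+\nu\le1$ and $\mu,m\le1$ throughout.

Let $R(\mathbf w)$ contain each item $a$ independently with probability $1-e^{-w_a}$. The random set $S_\tau(z)$ is formed independently in each block $g$ as follows.

- With probability $\tau$, draw $\omega\sim\pi$ and take $G_\omega\cup R(\mu(\tau)y_\omega)$.
- With probability $\nu(\tau)$, take $R(m(\tau)\bar\xi_g)$.
- Otherwise, take nothing.

To *repair* this set, delete the part $R(\cdot)$ of every block that exceeds a budget. Let $\Phi_z(\tau)=\mathbb E[f(S_\tau(z))]$.

**Proposition 6.2.** *The repaired set $S_s(z)$ is feasible, and its expected value is at least $(1-4\delta)\Phi_z(s)$.*

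The next lemma shows that a point which rounds poorly reveals a direction towards $z^*$.

**Lemma 6.3.** *For every $z\in\mathcal Z$ there is an affine function $\Lambda_z$ with*
$$\Lambda_z(z^*)-\Lambda_z(z)\ge(1-e^{-s})f(O^*)-\Phi_z(s).$$
*An unbiased estimate of its gradient, with entries of size $O(f(N))$, can be sampled in polynomial time.*

*Proof.* Fix $\tau$ and a block $g$. For $A\subseteq N_g$, let $V(A)=\mathbb E[f(A\mid S_\tau(z)\setminus N_g)]$. This function is monotone and submodular. For $v\ge0$, let $T_{\omega,v}=G_\omega\cup R(vy_\omega)$ and $T_v=R(v\bar\xi_g)$. Keeping these distributions fixed, define four affine functions of a point $z'=(\pi',\xi')$:
$$\begin{aligned}
\mathsf A_v(z')&=\sum_\omega\mathbb E\Big[\pi'_\omega V(T_{\omega,v})+\sum_a\xi'_{\omega,a}V(a\mid T_{\omega,v})\Big],&\mathsf B(z')&=\sum_\omega\pi'_\omega V(G_\omega),\\
\mathsf C_v(z')&=\mathbb E[V(T_v)]+\mathsf D_v(z'),&\mathsf D_v(z')&=\sum_a\bar\xi'_{g,a}\,\mathbb E[V(a\mid T_v)].
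\end{aligned}$$
Combine them into
$$\Lambda_{g,\tau}=\tau\mu'\,\mathsf A_\mu+(1-\tau\mu')\int_0^\mu e^{v-\mu}\mathsf A_v\,dv+\eta\,\mathsf B+\nu'\int_0^me^{v-m}\mathsf C_v\,dv+\nu\,\mathsf D_m .$$
All coefficients are non-negative by (3).

*The value at $z$.* Let $W(v)=\sum_\omega\pi_\omega\mathbb E[V(T_{\omega,v})]$ and $U(v)=\mathbb E[V(T_v)]$. We have $\frac d{dv}\mathbb E[V(R(v\mathbf w))]=\sum_aw_a\mathbb E[V(a\mid R(v\mathbf w))]$, and likewise with $G_\omega$ added. Hence, at $z$,
$$\mathsf A_v=W(v)+W'(v),\quad\mathsf B=W(0),\quad\mathsf C_v=U(v)+U'(v),\quad\mathsf D_v=U'(v).$$
The two integrals are therefore $W(\mu)-e^{-\mu}W(0)$ and $U(m)$. By (3),
$$\Lambda_{g,\tau}(z)=W(\mu)+\tau\mu'W'(\mu)+\nu'U(m)+\nu U'(m).$$
This is the derivative of $\tau W(\mu)+\nu U(m)$ with $V$ held fixed. Since the blocks are independent, the product rule gives
$$\sum_g\Lambda_{g,\tau}(z)=\Phi_z'(\tau).\tag{4}$$

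*The value at $z^*$.* Let $O_g^*=G_g^*\cup Z_g^*$. Monotonicity and submodularity give, at $z^*$,
$$\mathsf A_v\ge V(O_g^*),\quad\mathsf B=V(G_g^*),\quad\mathsf C_v\ge V(Z_g^*),\quad\mathsf D_m\ge\mathbb E[V(Z_g^*\mid T_m)].$$
By (3), the $\mathsf A$ terms have total weight $1-\eta$, and the $\mathsf C$ terms have total weight $\eta-\nu$. Thus
$$\begin{aligned}
\Lambda_{g,\tau}(z^*)&\ge(1-\eta)V(O_g^*)+(\eta-\nu)\big[V(G_g^*)+V(Z_g^*)\big]+\nu\big[V(G_g^*)+\mathbb E[V(Z_g^*\mid T_m)]\big]\\
&\ge(1-\nu)V(O_g^*)+\nu\,\mathbb E[V(O_g^*\mid T_m)]\ \ge\ \mathbb E[f(O_g^*\mid S_\tau(z))].
\end{aligned}$$
Summing over the blocks,
$$\sum_g\Lambda_{g,\tau}(z^*)\ge f(O^*)-\Phi_z(\tau).\tag{5}$$

Let $\Lambda_z=\int_0^se^{\tau-s}\sum_g\Lambda_{g,\tau}\,d\tau$. The claimed inequality follows from (4), (5) and $\int_0^se^{\tau-s}(\Phi_z+\Phi_z')\,d\tau=\Phi_z(s)$.

Each entry of the gradient is an integral, with bounded weights, of expected marginal values of $f$. Sampling $\tau$, $v$ and the random sets gives the required estimate. ∎

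> **Algorithm 4: Block Ascent $(\varepsilon)$**
> 1. Pick any $z_1\in\mathcal Z$.
> 2. For $j=1,\dots,T$, sample an estimate of $\nabla\Lambda_{z_j}$, and obtain $z_{j+1}$ by a projected gradient ascent step.
> 3. Pick $j\in[T]$ uniformly, sample $S_s(z_j)$, repair it, and return the corresponding vector.

**Theorem 6.4.** *For every fixed $d$, Algorithm 4 with suitable $\delta$ and $T$ runs in polynomial time. It returns a feasible $\mathbf x$ with $\mathbb E[F(\mathbf x)]\ge0.513\,\mathrm{OPT}-\varepsilon L$.*

*Proof.* Let $\Delta$ bound the diameter of $\mathcal Z$, and let $\Gamma$ bound the norms of the estimates $\mathbf g_j$. With step size $\Delta/(\Gamma\sqrt T)$, projected ascent guarantees $\sum_j\langle\mathbf g_j,z^*-z_j\rangle\le\Delta\Gamma\sqrt T$ [25]. Since $f(N)\le|N|\,\mathrm{OPT}$, a polynomial $T$ makes this at most $T\delta\,\mathrm{OPT}$.

By Lemma 6.3 and Propositions 6.1 and 6.2,
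$$\mathbb E[F(\mathbf x)]\ge(1-4\delta)\big[(1-e^{-0.72})(1-4d\delta)f(O)-\delta\,\mathrm{OPT}\big].$$
As $1-e^{-0.72}>0.5132$, it suffices to take $\delta$ small and to apply Proposition 2.1 with $\min\{\varepsilon,\delta\}$. ∎

Apart from the discretization, this section applies to any monotone submodular set function with arbitrary non-negative item costs.

## 7 Limits on the Approximation Ratio

All our hard instances are built from one gadget, whose properties are proved in Appendix C. Fix a small $\delta>0$ and an even integer $M\ge2\ln(1/\delta)/\delta$. Arrange $kM$ indices in $k$ rows of length $M$. A *hidden set* $H$ contains one uniformly random index from each row, independently.

**Proposition 7.1.** *There are smooth, monotone, DR-submodular functions $h_H\colon[0,1]^{kM}\to[0,1]$ and a non-decreasing function $\bar h\colon\mathbb R_+\to[0,1]$ with the following properties.*

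1. *$h_H(\mathbf 0)=0$, and $h_H(\mathbf 1_A)\ge|A|/k$ for every $A\subseteq H$.*
2. *$\bar h(v)\le(1+2\delta)(1-e^{-v})$ for every $v\ge0$.*
3. *For every fixed $\mathbf w$, we have $h_H(\mathbf w)=\bar h(\|\mathbf w\|_1/k)$ with probability at least $1-e^{-\delta^2k/2}$.*

Let $\alpha(c)$ be the largest root of $\alpha=1-e^{-c\alpha}$. It is continuous in $c$. The inequality $1-e^{-v}\le v/(1+v/2)$ gives $\alpha(c)\le2(1-1/c)$ for $c\ge1$.

**Theorem 7.2.** *Exceeding any of the following expected ratios by a constant requires $\exp(n^{\Omega(1)})$ oracle queries, even for randomized algorithms.*

- *(a) $\alpha(c)$, for polymatroids with output in $cP$, for any fixed $c\ge1$.*
- *(b) $O(\lambda^{-1/2})$, for polymatroids with output in $P$ and $LD^2/\mathrm{OPT}\le\lambda$, for any fixed $\lambda\ge1$.*
- *(c) $0.5841$, for partition matroid polytopes, and hence for $1$-block polytopes.*
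- *(d) $1-e^{-e/(e+1)}$, for $3$-block polytopes.*

*Proof.* All variables range over $[0,1]$. For a small $\zeta>0$, let $\sigma(x)=(\max\{0,x-1+\zeta\}/\zeta)^2$. Note that $\sigma(x)\le x$ and $\sigma(1)=1$. Call a coordinate *active* if $x_i>1-\zeta$, and put $w_i=\sigma(x_i)$.

Each objective below is a monotone DR-submodular function of $\mathbf w$, because such functions are closed under sums and composition. It is therefore monotone and submodular in $\mathbf x$. It is also $L$-smooth with $L\le\mathrm{poly}(n)$, so allowing an additive error of $\varepsilon L$ with $\mathrm{poly}(n,1/\varepsilon)$ queries does not help.

In each case there is a *reference oracle*, independent of the hidden sets, that agrees with the true oracle on any fixed query with probability $1-e^{-\Omega(k)}$. It replaces every $h_H(\mathbf w)$ by $\bar h(\|\mathbf w\|_1/k)$, innermost occurrences first. Fix the coins of the algorithm and run it on the reference oracle. Unless it makes $e^{\Omega(k)}$ queries, a union bound shows that with probability $1-o(1)$ the true run is identical and the output has its reference value. It thus suffices to bound that value. Throughout, $n=O(k^2)$.

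**(a)** Let $\rho(A)=k\,h_H(\mathbf 1_A)$, $F(\mathbf x)=h_H(\mathbf w)$ and $\zeta=\delta$. Property 1 gives $\mathbf 1_H\in P$ and $\mathrm{OPT}=1$.

Let $A$ be the set of active coordinates of the output, and let $v=|A|/k$. Treating $\rho(A)$ as one more query, membership in $cP$ implies
$$(1-\delta)v\le c(1+2\delta)(1-e^{-v}).\tag{6}$$
Hence $1-e^{-v}\le\alpha\big(c\frac{1+2\delta}{1-\delta}\big)$. The output has value at most $\bar h(v)$, and the resulting bound tends to $\alpha(c)$ as $\delta\to0$.

**(b)** Keep the same polymatroid, and let $F(\mathbf x)=\|\mathbf w\|_1/k$. Then $\mathrm{OPT}=1$, $D^2\le k$ and $L=2/(k\delta^2)$. For large $\lambda$ we may thus choose $\delta=\sqrt{2/\lambda}$. The output has value at most $v$, and (6) with $c=1$ gives $v=O(\delta)$.

**(c)** Let $\zeta=\delta$, and take $k$ pairs of blocks. Each block has $M/2$ *big* coordinates with coefficient $1$, and $kM$ *small* coordinates with coefficient $1/k$. After rescaling the small coordinates, this is a partition matroid polytope intersected with a box.

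The big coordinates of each pair form one row, and $H$ is a hidden set for these rows. In each pair, call the block that meets $H$ *closed* and the other block *open*. Each block $g$ also has an independent hidden set $H_g$ among its small coordinates. Let $\ell_g=1-h_{H_g}(\mathbf w_g)$, where $\mathbf w_g$ is the restriction of $\mathbf w$ to these coordinates.

Let $a$ and $b$ be the averages of $\ell_g$ over the open and the closed blocks. Define
$$Q(a,b)=\tfrac14(a+b)^2-\tfrac14\max\{0,|a-b|-\delta\}^2,\qquad F(\mathbf x)=\tfrac12h_H(\mathbf w_{\rm big})+\tfrac12(1-Q(a,b)).$$
Both partial derivatives of $Q$ are non-negative and non-decreasing in both variables, so $F$ has the required form.

The reference oracle also replaces $Q$ by the square of the average of all $\ell_g$. This is exact when $|a-b|\le\delta$. By Hoeffding's inequality, applied to the reference values of the $\ell_g$, this holds with probability $1-e^{-\Omega(k)}$.

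Taking $H$ together with the sets $H_g$ of the open blocks is feasible, and gives $a=0$ and $b=1$. Hence $\mathrm{OPT}\ge1-\delta$.

Suppose that a fraction $v$ of the blocks have an active big coordinate in the output. Such a block has only one, and its $\ell_g$ is at least $1-O(\delta)$. Every other block has $\ell_g\ge1/e-O(\delta)$. With $\chi=1-1/e$, the value of the output is, up to $O(\delta)$, at most
$$1-\frac{e^{-2v}+(1/e+\chi v)^2}2\le1-\frac{(e^{-v}+1/e+\chi v)^2}4\le1-\frac{(1-\chi\ln\chi)^2}4<0.5841 .$$

**(d)** Let $\zeta=\delta^M$, and take $k$ blocks. For every $j\in[M]$, block $g$ has a big coordinate $B_j$ and a group of $kM$ small coordinates with an independent hidden set $H_{g,j}$. Let $Y_j$ be the sum of the coordinates of this group, divided by $k$. The constraints of the block are
$$\sum_jY_j\le1,\qquad\sum_j\big[(1-\delta^j)B_j+\delta^jY_j\big]\le1,\qquad\sum_j\big[(1-\delta^{M+1-j})B_j+\delta^{M+1-j}Y_j\big]\le1 .$$
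Let $H$ be a hidden set of pairs $(g,j)$, with one row per block. With $\theta=1/(e+1)$, define
$$F(\mathbf x)=\theta\,h_H(\mathbf w_{\rm big})+(1-\theta)\,h_H\Big(\big(h_{H_{g,j}}(\mathbf w_{g,j})\big)_{g,j}\Big).$$
Taking the big coordinate and the set $H_{g,j}$ for every $(g,j)\in H$ is feasible, so $\mathrm{OPT}=1$.

Suppose that $B_j$ is active in some block of the output. Then no other big coordinate of that block is active. At most $2\delta^j$ of the second budget remains, so $\sum_{j'<j}Y_{j'}\le2\delta$. Likewise, the third constraint gives $\sum_{j'>j}Y_{j'}\le2\delta$. The inner reference values of this block therefore sum to at most $1-1/e+O(\delta)$. In any other block they sum to at most $1+O(\delta)$, by the first constraint.

If a fraction $v$ of the blocks have an active big coordinate, the value of the output is, up to $O(\delta)$, at most
$$1-\theta e^{-v}-(1-\theta)e^{-1+v/e}\le1-e^{-\theta v-(1-\theta)(1-v/e)}=1-e^{-e/(e+1)},$$
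by convexity of the exponential function. ∎

Part (a) matches Theorem 4.4 as $c\to1$, including the leading constant. Part (b) matches Corollary 3.2 up to a constant factor. Part (d) is within $0.006$ of Theorem 6.4.

## 8 Conclusion

Diminishing returns can be dropped at no cost under one linear constraint, but not under many. Without them, the optimal ratio falls below $1-1/e$ for disjoint budgets, remains constant for matroid polytopes, and vanishes for polymatroids. In the last case, a small enlargement $\tau$ restores a ratio of $(2\pm o(1))\tau$.

Three exact values remain open: the ratio for matroid polytopes, which lies in $[0.316,0.585]$; the ratio for blocks of $d\ge3$ constraints, which lies in $[0.513,0.519]$; and the polymatroid ratio for $c$ bounded away from $1$.

## A Proof of Proposition 2.1

Monotonicity of $f$ is immediate. For $\mathbf x\le\mathbf y$ and any $\mathbf v$, submodularity and monotonicity of $F$ give
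$$F(\mathbf x\vee\mathbf v)+F(\mathbf y)\ge F(\mathbf y\vee\mathbf v)+F((\mathbf x\vee\mathbf v)\wedge\mathbf y)\ge F(\mathbf y\vee\mathbf v)+F(\mathbf x).$$
Hence $f$ is submodular.

Obtain $O$ by rounding each $\mathsf{opt}_i$ down to a multiple of $u_i/q$. Let $\varphi_i(t)=F(t\mathbf e_i)$. Since $\varphi_i(u_i)\le\mathrm{OPT}$, the mean value theorem and smoothness give $\varphi_i'\le\mathrm{OPT}/u_i+Lu_i$ on $[0,u_i]$.

Round the coordinates one at a time. By submodularity, each loss is at most the corresponding loss in $\varphi_i$, which is at most $(\mathrm{OPT}+Lu_i^2)/q$. The total loss is at most $\varepsilon\,\mathrm{OPT}+\varepsilon L$. ∎

## B Proofs of Propositions 6.1 and 6.2

*Proof of Proposition 6.1.* Order $O$, and let the weight of an item be its marginal value with respect to its predecessors. The weights sum to $f(O)$, and every subset of $O$ has value at least its weight.

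In block $g$, let $G_g^*$ consist of the $\lceil d/(\gamma\delta)\rceil$ heaviest items of $O\cap N_g$, or of all of them if there are fewer. The other items fit into the residual budgets $b_r$, so at most $d/\gamma$ of them are not small. Discarding these loses at most a $\delta$ fraction of the weight of the block.

Next, process each $r\in[d]$. While the remaining small items cost more than $(1-\delta)b_r$, discard one with the least ratio of weight to (positive) $r$-th cost. This removes cost at most $(\delta+\gamma)b_r$ out of more than $(1-\delta)b_r$, and hence at most a $3\delta$ fraction of the weight. Let $Z_g^*$ be the surviving small items. The total loss is at most a $\delta+3d\delta\le4d\delta$ fraction. ∎

*Proof of Proposition 6.2.* Feasibility is clear. Condition on the branch and type chosen in every block. The sampled items are then independent.

In a given block, let $b_r$ be the residual budget, with $b_r=1$ if no type was drawn. Since $\mu(s),m(s)\le1$, the sampled items have expected $r$-th cost at most $(1-\delta)b_r$, and each costs at most $\gamma b_r$. If $b_r=0$, this budget cannot be exceeded. Otherwise, given that a particular item is sampled, Chebyshev's inequality bounds the probability of exceeding it by $\gamma/(\delta-\gamma)^2\le4\delta/d$. Thus every item of $S=S_s(z)$ survives with conditional probability at least $1-4\delta$.

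Fix an order of $N$. The repaired set has value at least
$$\sum_{a\in S}\mathbf 1[a\text{ survives}]\cdot f(a\mid\{a'\in S:a'<a\}).$$
Given $a\in S$, both factors are non-increasing in the indicators of the other items. By the Harris inequality, two non-increasing functions of independent variables are non-negatively correlated. Hence the expectation of the sum is at least $(1-4\delta)\mathbb E[f(S)]$. ∎

## C Proof of Proposition 7.1

Assume $\delta\le1/6$. Let $a(x)=e^{-x}$ for $x\le\delta$, and $a(x)=e^{-\delta}(1+\delta-x)$ for $\delta\le x\le1$. This function is positive, decreasing and convex, with a Lipschitz derivative. It satisfies $a(x)\le e^{-x}$ and $a(1)\le\delta$.

Define $\psi$ on $[0,1]$ by $\psi(0)=0$ and the following derivative: $\psi'$ equals $0$ on $[0,\delta]$, equals $1/(1-3\delta/2)$ on $[2\delta,1]$, and is linear in between. Then $\psi(1)=1$ and $\psi'\le1+2\delta$. Let
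$$h(x,y)=1-\psi(a(x)e^{-y}),\qquad\bar h(v)=1-\psi(e^{-v}),\qquad h_H(\mathbf w)=h\Big(\frac1k\sum_{i\in H}w_i,\ \frac1k\sum_{i\notin H}w_i\Big).$$

The gradient of $h$ is $\psi'(a(x)e^{-y})\,e^{-y}\,(-a'(x),a(x))$. Every factor is bounded, non-negative, non-increasing and Lipschitz. Hence $h_H$ is monotone, DR-submodular and smooth.

The function $h(\cdot,0)$ is concave, with $h(0,0)=0$ and $h(1,0)=1$, which gives Property 1. Property 2 follows from the bound on $\psi'$.

For Property 3, let $x,y$ be the two arguments of $h$, so that $x+y=\|\mathbf w\|_1/k$. If $x+y\ge\ln(1/\delta)$, both functions equal $1$. Otherwise, $x$ is an average of $k$ independent variables in $[0,1]$, and its mean is $(x+y)/M\le\delta/2$. By Hoeffding's inequality, $x\le\delta$ with probability at least $1-e^{-\delta^2k/2}$, and in that case $h(x,y)=\bar h(x+y)$. ∎
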